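\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MD}{\mathsf{L}}
\newcommand{\dt}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Cost}{\mathsf{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\title{Exact Sampling of Gibbs Measures from\\ Black-Box Simulators at Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibbs posteriors are often built on losses that can only be estimated by simulating from the model. We construct a Metropolis--Hastings step that is exact for any simulator, any proposal and any loss that can be estimated by bounded U-statistics. It needs no gradients and keeps any prescribed fraction of every ideal acceptance probability. It uses $O(\omega+\omega^2\sigma^2)$ simulations, where $\omega$ is the learning rate and $\sigma^2$ is the unknown variance of the influence function of the loss difference. We also prove lower bounds for all algorithms, and show that our condition on the loss is close to necessary. For kernel score posteriors in regular models with $n$ observations, the bounds match. An effective draw costs order $n$ black-box simulations if the model is well specified, and order $n^2$ under non-degenerate misspecification. Common random numbers reduce the latter to $n^{3/2}$ for simulators with jumps and to $n$ for smooth ones. Access to gradients does not improve this order.
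\end{abstract}

\noindent\textbf{Keywords:} Generalised Bayes, Simulation-based inference, Exact MCMC, U-statistics.

\section{Introduction}

Generalised Bayesian inference updates a prior with a loss function in place of a likelihood \citep{bissiri}. One attraction is that some robust losses, such as kernel scores, depend on the model only through expectations. They can therefore be used when the model is a computer program that produces synthetic data \citep{cherief,pacchiardi}. The difficulty is that the loss must then be estimated, and the exponential of an unbiased estimate is biased. Substituting an estimate into Markov chain Monte Carlo (MCMC) changes the target.

\citet{frazier} bounded this error, and their concentration guarantee attains the usual rate once each iteration uses about as many pseudo-observations as there are data. They then removed the error with a zig-zag process. That sampler needs an unbiased estimate of the gradient of the loss, and a bound on this estimate that holds for every possible simulation. Many simulators have discrete outputs or are not differentiable, and even for smooth ones the bound can be hard to derive. Moreover, exactness says nothing about efficiency. Each zig-zag event needs only two simulations, but that work leaves open how many events an effective draw takes.

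This paper addresses the general problem: which Gibbs measures can be sampled exactly from a simulator, and how many simulations does it take? Our main result is that an exact Metropolis--Hastings decision can be made with the order of simulations that a U-statistic needs to estimate the log acceptance ratio to constant accuracy. For kernel scores in regular models, this is optimal among all algorithms. In particular, under correct specification, an effective draw from the exact posterior costs a constant number of synthetic data sets of size $n$, with no access to the inside of the simulator.

Section~\ref{sec:setup} describes the setting and earlier work. Section~\ref{sec:sampler} presents the sampler. Section~\ref{sec:limits} identifies what no sampler can do, and Section~\ref{sec:kernel} derives the sharp rates for kernel scores. All proofs are in the supplement.

\section{Motivation and Setup}\label{sec:setup}

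\subsection{Gibbs Measures and Simulators}

The data $y_{1:n}$ are fixed throughout. The model is $\{P_\theta:\theta\in\Theta\}$, where $P_\theta$ is the law of one pseudo-observation in $\mathcal Y$. Both $\Theta$ and $\mathcal Y$ are standard Borel spaces, and either may be discrete. For a prior density $\pi$, a loss $\MD_n$ and a learning rate $\omega>0$, the target $\Pi$ has density
\[
\pi(\theta\mid\MD_n)\propto\exp\{-\omega\,\MD_n(\theta)\}\,\pi(\theta).
\]
The usual scaling is $\omega\asymp n$. We write $Pf=\int f\,\dt P$, and $P^r$ for the $r$-fold product of $P$.

\begin{assumption}\label{ass:loss}
There are known probabilities $(w_r)_{r\ge1}$ with $\rho=\sum_r rw_r<\infty$, and known measurable functions $\ell_r(\theta,u_{1:r})$, symmetric in $u_{1:r}$ and with values in a common interval of length $B>0$, such that
\[
\MD_n(\theta)=\sum_{r\ge1}w_r\,P_\theta^r\,\ell_r(\theta,\cdot).
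\]
\end{assumption}

In words, the loss has a bounded unbiased estimator whose sample size is chosen before simulating and has mean $\rho$. The influence function of the loss and its variance are
\[
\varphi_\theta(u)=\sum_r rw_r\{P_\theta^{r-1}\ell_r(\theta,u,\cdot)-P_\theta^r\ell_r(\theta,\cdot)\},\qquad \sigma^2(\theta)=P_\theta\varphi_\theta^2 .
\]

We consider two kinds of access to the model. A call to a \emph{black-box} simulator at $\theta$ returns an independent draw from $P_\theta$. A call to a \emph{seeded} simulator draws a fresh random seed, and with it a jointly measurable random map $G:\Theta\to\mathcal Y$ such that $G(\theta)\sim P_\theta$. Our lower bounds let an algorithm see all of $G$, including any derivatives. Our sampler evaluates $G$ at two points only.

To treat both cases together, call $Z=(u,u')$ a \emph{draw} for the pair $(\theta,\theta')$ if it consists of independent black-box outputs at $\theta$ and $\theta'$, or equals $(G(\theta),G(\theta'))$. Set
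\[
\sigma^2(\theta,\theta')=\E\{\varphi_{\theta'}(u')-\varphi_\theta(u)\}^2 .
\]
For a black box, this equals $\sigma^2(\theta)+\sigma^2(\theta')$.

\subsection{Motivating Examples}

\paragraph{Kernel scores.} Let $k(u,v)=\langle\Phi(u),\Phi(v)\rangle$, where $\Phi$ maps into the unit ball of a separable Hilbert space. Put $\mu_\theta=P_\theta\Phi$ and $\mu_n=n^{-1}\sum_i\Phi(y_i)$. Up to an additive constant, the kernel score is the squared maximum mean discrepancy
\begin{equation}\label{eq:mmd}
\MD_n(\theta)=\|\mu_\theta-\mu_n\|^2=P_\theta^2\ell_2,\qquad \ell_2(u,v)=\langle\Phi(u)-\mu_n,\Phi(v)-\mu_n\rangle .
\end{equation}
Assumption~\ref{ass:loss} holds with $\rho=2$ and $B=8$ for \emph{every} simulator. Here $\varphi_\theta(u)=2\langle\mu_\theta-\mu_n,\Phi(u)-\mu_\theta\rangle$, so that
\begin{equation}\label{eq:selfbound}
\sigma^2(\theta)\le4\,\MD_n(\theta).
\end{equation}
Thus $\sigma^2(\theta)$ is small wherever the model fits, although $\ell_2$ itself has variance of order one.

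\paragraph{$\beta$-divergences.} The intractable part of this loss is $P_\theta(p_\theta^\beta)$, where $p_\theta$ is the model density. Assumption~\ref{ass:loss} holds with $\rho=1$ if the densities are uniformly bounded, and hence for all mass functions.

\subsection{Research Gap}

We make three contributions.
\begin{itemize}
\item[\textbf{C.1}] Under Assumption~\ref{ass:loss} alone, any Metropolis--Hastings chain can be run exactly, with almost no loss of acceptance probability, at a cost governed by $\sigma^2(\theta,\theta')$ (Theorem~\ref{thm:main}). The sampler chooses its own number of pseudo-observations.
\item[\textbf{C.2}] Assumption~\ref{ass:loss} covers smooth functions of bounded moments. It is also implied by the existence of an exact sampler whose cost has slightly more than two bounded moments (Theorem~\ref{thm:class}).
\item[\textbf{C.3}] We bound from below the cost of every algorithm (Theorem~\ref{thm:lower}), and show that our sampler attains this bound for regular kernel score posteriors (Theorem~\ref{thm:rates}).
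\end{itemize}

Several existing methods avoid gradients. Poisson estimators \citep{beskos} turn bounded unbiased estimates into nonnegative unbiased estimates of an exponential, and \citet{jacob} show that some bound is needed for this. Exact minibatch Metropolis--Hastings \citep{zhang19,zhang20} is built on the same idea. Applied to our problem, it needs order $\omega B+\omega^2B^2$ evaluations of the estimator per step, which is order $n^2$ for kernel scores. The penalty method \citep{ceperley} is exact when the noise is Gaussian with known variance.

Other approaches work with signed estimators \citep{lyne,quiroz,chopin} and reweight the output of a chain with a different invariant law. For generalised Bayes in particular, \citet{lu} apply a Bessel debiasing to block estimates of the loss within pseudo-marginal MCMC. \citet{chen} sample to high but not perfect accuracy from stochastic gradients or values, under smoothness and isoperimetric conditions. We know of no earlier sampler that has invariant law exactly $\Pi$ and uses $O(n)$ black-box simulations per effective draw, and of no earlier matching lower bound.

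\section{Metropolis--Hastings with recycled simulations}\label{sec:sampler}

Suppose that $\theta'$ has been proposed from a density $q(\theta,\cdot)$. The ideal acceptance probability is
\[
\alpha^\star(\theta,\theta')=\min\{1,\tau e^{-\omega D}\},\qquad \tau=\frac{\pi(\theta')q(\theta',\theta)}{\pi(\theta)q(\theta,\theta')},\qquad D=\MD_n(\theta')-\MD_n(\theta).
\]
Proposals with $\tau=0$ are rejected at once. Let $P$ be the law of a draw for $(\theta,\theta')$. For a group $y$ of $r$ draws $(u_i,u_i')$, let $h(y)=\ell_r(\theta',u'_{1:r})-\ell_r(\theta,u_{1:r})$, and let $h=0$ on the empty group. Then $|h|\le B$ and $D=\sum_rw_rP^rh$.

\subsection{The sampler}

Consider two Poisson processes of groups, with intensities tilted by $1\pm\omega h/(2\lambda)$ from a common intensity of total mass $\lambda$. Their masses differ by $\omega D$. If they serve as auxiliary variables for the forward and reverse moves, the unknown $D$ cancels from the acceptance ratio. The move is efficient only if the two processes are hard to tell apart, and this requires $\lambda\gtrsim\omega^2\Var(h)$.

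Our sampler avoids this cost by forgetting which draws were grouped together. The reverse move keeps the draws but forms new groups from them. We will show that the ungrouped draws reveal about as much as a U-statistic computed from them, which can be far less.

Fix $\varepsilon\in(0,1)$ and set
\[
m_0=\lceil\rho(2+12\omega B/\varepsilon)\rceil,\qquad r_*=\lfloor m_0/2\rfloor .
\]
A \emph{pool} is a vector $x$ of $m\ge m_0$ draws. Define a distribution on sets of slots $J\subseteq\{1,\dots,m\}$ by $w(J)=w_{|J|}/\binom m{|J|}$ for $1\le|J|\le r_*$ and $w(\emptyset)=\sum_{r>r_*}w_r$. Larger sets have probability zero. The estimate of $D$ from the pool, omitting degrees above $r_*$, is
\[
U(x)=\sum_Jw(J)h(x_J).
\]
Given a centring constant $b\in[-B,B]$, define
\[
\lambda=\frac m\rho,\qquad\zeta=\frac{\omega}{2\lambda},\qquad a_\pm(y)=1\pm\zeta\{h(y)-b\},\qquad A_\pm(x)=1\pm\zeta\{U(x)-b\}.
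\]
Note that $A_\pm(x)=\sum_Jw(J)a_\pm(x_J)$ and $|a_\pm-1|\le1/12$.

Pools are filled from a \emph{stream} $z=(z_1,z_2,\dots)$. A \emph{path} $J_{1:K}$ determines pools $x^1,\dots,x^{K+1}$ as follows. First, $x^1=z_{1:m}$. Then $x^{t+1}$ is obtained from $x^t$ by removing the group $x^t_{J_t}$ and refilling its slots, in order, with the next unused entries of the stream. The stream positions of the $K$ removed groups are disjoint and depend only on the path.

\begin{algo}[Recycled acceptance step]\label{alg}\mbox{}
\begin{enumerate}
\item \emph{Pilot.} Simulate a pool $x^0$ of $m_0$ draws and further draws $\xi_1,\dots,\xi_{2m_0}$. Set $b=U(x^0)$ and
\begin{align*}
\hat\varphi(\xi)&=\sum_{r\le r_*}rw_r\binom{m_0}{r-1}^{-1}\sum_{|I|=r-1}h(\xi,x^0_I),\\
\hat\sigma^2&=\frac{2\rho^2B^2}{m_0}+\frac1{2m_0}\sum_{i=1}^{m_0}\{\hat\varphi(\xi_{2i})-\hat\varphi(\xi_{2i-1})\}^2 .
\end{align*}
Use the pool size $m=\max\{m_0,\lceil16\omega^2\hat\sigma^2/\varepsilon^2\rceil\}$ in the remaining steps.
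\item \emph{Plant.} Generate $\Poi(2\lambda)$ candidates $(J,y)$ with $J\sim w$ and $y\sim P^{|J|}$. Keep each with probability $a_+(y)/2$, which gives $(J_t,y^t)_{t\le K}$. Write $y^t$ into the stream positions that the path $J_{1:K}$ removes at step $t$. All other stream entries are fresh draws, simulated when first needed.
\item \emph{Weigh.} Compute $W_+=\prod_{t\le K}A_+(x^t)$ along the path $J_{1:K}$.
\item \emph{Regroup.} Restart from $\tilde x^1=z_{1:m}$ on the same stream. For $t=1,\dots,K$, choose $\tilde J_t=J$ with probability $w(J)a_-(\tilde x^t_J)/A_-(\tilde x^t)$, and remove and refill to get $\tilde x^{t+1}$. Compute $W_-=\prod_{t\le K}A_-(\tilde x^t)$.
\item \emph{Veto.} Generate $\Poi(\omega B)$ degrees from $(w_r)$. For each degree $r>r_*$, simulate $y\sim P^r$ and reject the move with probability $\max\{h(y),0\}/B$.
\item Unless the move was vetoed, accept it with probability $\min\{1,\tau e^{-\omega b}W_-/W_+\}$.
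\end{enumerate}
\end{algo}

The state of the chain is $\theta$ alone, so no noisy estimate is carried between iterations. Step 5 is vacuous for losses of a single degree. For kernel scores, storing row sums lets each removal be processed in $O(m)$ operations. An iteration then takes $O(m^2+mn)$ expected operations given $m$, the same order as one standard estimate of \eqref{eq:mmd}.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:loss} hold, and let $\alpha(\theta,\theta')$ be the probability that Algorithm~\ref{alg} accepts. For every simulator and every pair with $0<\tau<\infty$:
\begin{itemize}
\item[(i)] $\alpha(\theta,\theta')=\tau e^{-\omega D}\alpha(\theta',\theta)$, so the chain is reversible with respect to $\Pi$;
\item[(ii)] $(1-\varepsilon)\,\alpha^\star(\theta,\theta')\le\alpha(\theta,\theta')\le\alpha^\star(\theta,\theta')$;
\item[(iii)] the expected number of draws is at most
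\[
C\left\{\rho+\frac{\rho\,\omega B}{\varepsilon}+\frac{\omega^2\sigma^2(\theta,\theta')}{\varepsilon^2}\right\},
\]
where $C$ is a universal constant.
\end{itemize}
\end{theorem}

By (i) and (ii), the Dirichlet form of the chain is at least $1-\varepsilon$ times that of the ideal chain. Its right spectral gap and its conductance therefore obey the same bound. For kernel scores and $\omega\ge1$, \eqref{eq:selfbound} turns (iii) into a cost of order $\omega\{1+\omega\MD_n(\theta)+\omega\MD_n(\theta')\}$ for fixed $\varepsilon$, without any regularity condition.

When a rejection envelope is known, the same step gives independent draws.

\begin{corollary}\label{cor:iid}
Let Assumption~\ref{ass:loss} hold. Suppose that a density $q$, a point $\theta_0$ and a constant $M$ satisfy $\pi(\theta)e^{-\omega\{\MD_n(\theta)-\MD_n(\theta_0)\}}\le Mq(\theta)$ for all $\theta$. Then rejection sampling from $q$ can be run exactly, at half its ideal acceptance rate, with $O\{\rho+\rho\omega B+\omega^2\sigma^2(\theta_0,\theta)\}$ expected draws for a proposal $\theta$.
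\end{corollary}

\subsection{Relation to previous results}

Algorithm~\ref{alg} uses several known devices. Cancelling an unknown constant against the law of auxiliary data is the principle of the exchange algorithm \citep{murray}. Tilted Poisson variables are used for this purpose by \citet{zhang19} and \citet{zhang20}. \citet{andrieu} and \citet{yuan} give general frameworks, and the latter bound the loss of acceptance probability by a total variation distance, as we do. The products $W_\pm$ are sequential importance weights of the kind used in configurational-bias Monte Carlo \citep{siepmann} and for estimating permanents \citep{rasmussen}. \citet{chopin} reuse draws across the terms of a signed series estimator.

What is new is the regrouping of draws, and the proof that it replaces the variance of the estimator by the variance of its influence function, with constants that do not depend on the degree.

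\section{The limits of sampling with estimated losses}\label{sec:limits}

\subsection{Applicability of the Assumption}

Suppose that $\MD_n(\theta)=\MD(P_\theta)$ for a real functional $\MD$ of the laws on $\mathcal Y$. Call $\MD$ \emph{estimable} if there are symmetric kernels $e_r$ such that
\[
\MD(P)=\sum_{r\ge1}P^re_r\ \text{ for all }P,\qquad\sum_rr\|e_r\|_\infty<\infty .
\]
Taking $w_r\propto\|e_r\|_\infty$ shows that an estimable loss satisfies Assumption~\ref{ass:loss} for every model.

\begin{theorem}\label{thm:class}
Let $\kappa\in(0,1]$.
\begin{itemize}
\item[(i)] Let $\MD(P)=\Psi(P\Phi)$, where $\Phi$ maps into the unit ball of a separable Hilbert space. If $\Psi$ has a $\kappa$-H\"older second derivative on a neighbourhood of the closed convex hull of $\Phi(\mathcal Y)$, then $\MD$ is estimable.
\item[(ii)] Let $\Theta=\{0,1\}$ with a uniform prior, let $P_0$ be fixed, and let $P_1=P$ be available through a black box. Suppose that one algorithm implements, for every $P$, a Markov kernel on $\Theta$ that preserves $\Pi$ and leaves each state with probability at least $c>0$. If its number of calls $N$ satisfies $\sup_P\E N^{2+\kappa}<\infty$ from both states, then $\MD$ is estimable.
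\end{itemize}
\end{theorem}

Part (i) covers losses that are not polynomials in $P$, such as Gaussian synthetic likelihoods with bounded summaries and a ridge-regularised covariance. Part (ii) shows that a loss which can be sampled exactly and reliably on two points is already covered by Theorem~\ref{thm:main}.

An estimable loss is differentiable along $t\mapsto(1-t)P+tP'$, because its $r$th term has derivative at most $2r\|e_r\|_\infty$. The Wasserstein-1, total variation and Kolmogorov distances between Bernoulli laws with means $t$ and $1/2$ all equal $|t-1/2|$. These losses therefore admit no sampler of the kind described in (ii).

\subsection{A lower bound for all algorithms}

We need a measure of cost that applies to Markov chains, continuous-time processes and weighted samples alike. Let $\omega\ge2$. A \emph{neighbour} of a simulator is another simulator whose output laws have densities in $[1-1/\omega,1+1/\omega]$ relative to the original ones. These are the laws $P_\theta$ for a black box, and the law of $G$ for a seeded simulator. Through the same $w_r$ and $\ell_r$, each neighbour defines a Gibbs measure $\Pi'$.

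For bounded $f$, consider all adaptive procedures that estimate $\Pi'f$ to within $\delta$, with probability at least $3/4$, for every neighbour. Let $N_f(\delta)$ be the infimum of their expected numbers of calls under the original simulator. Define
\[
\Cost(f)=\limsup_{\delta\to0}\delta^2N_f(\delta),\qquad\Cost=\sup_{|f|\le1}\Cost(f).
\]
Accuracy $\delta$ corresponds to about $\delta^{-2}$ independent draws, so $\Cost$ is the optimal \emph{cost per effective draw}. For example, by Chebyshev's inequality, a sampler that returns an exact draw for every neighbour makes at least $\Cost/4$ calls on average. Procedures may be tailored to the original simulator in any way.

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass:loss} hold, let $f$ be bounded, and put $F=f-\Pi f$. Then
\begin{align*}
\Cost(f)&\ge\frac{\omega^2}{18}\Big\{\int|F(\theta)|\,\sigma(\theta)\,\Pi(\dt\theta)\Big\}^2&&\text{for a black-box simulator},\\
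\Cost(f)&\ge\frac{\omega^2}{18}\Var\Big\{\int F(\theta)\,\varphi_\theta(G(\theta))\,\Pi(\dt\theta)\Big\}&&\text{for a seeded simulator}.
\end{align*}
Both bounds also hold with $\liminf$ in the definition of $\Cost(f)$.
\end{theorem}

\section{Application: Kernel Scores}\label{sec:kernel}

\subsection{Maintained assumptions}

We now take the loss \eqref{eq:mmd} with $\Theta\subset\mathbb R^d$. Let $\hat\theta$ minimise it, and put $\sigma_*=\sigma(\hat\theta)$. Fix $\Lambda\ge1$, and let $\mathcal B$ be the closed ball of radius $1/\Lambda$ around $\hat\theta$.

\begin{assumption}\label{ass:reg}
The set $\Theta$ contains $\mathcal B$ and has diameter at most $\Lambda$. For all $\theta\in\Theta$, the prior's Lebesgue density lies in $[1/\Lambda,\Lambda]$, and
$\Lambda^{-1}\|\theta-\hat\theta\|^2\le\MD_n(\theta)-\MD_n(\hat\theta)\le\Lambda\|\theta-\hat\theta\|^2$.
\end{assumption}

\begin{assumption}\label{ass:bb}
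For $\theta\in\mathcal B$, we have $\chi^2(P_{\hat\theta}\|P_\theta)\le\Lambda\|\theta-\hat\theta\|^2$.
\end{assumption}

\begin{assumption}\label{ass:seed}
For some $\gamma\in(0,1]$, the process $X_\theta=\varphi_\theta(G(\theta))$ satisfies
\[
\Lambda^{-1}\|\theta-\theta'\|^{2\gamma}\le\E(X_\theta-X_{\theta'})^2\le\Lambda\|\theta-\theta'\|^{2\gamma}\qquad(\theta,\theta'\in\mathcal B).
\]
\end{assumption}

Assumption~\ref{ass:reg} asks for a well-separated quadratic minimum, and does not require convexity. Assumption~\ref{ass:bb} is a finite Fisher information condition, which concerns the laws $P_\theta$ and not the program that generates them. Assumption~\ref{ass:seed} holds with $\gamma=1$ and a suitable $\Lambda$ if $X_\theta$ is continuously differentiable in mean square and its gradient has nonsingular covariance at $\hat\theta$. The value $\gamma=1/2$ arises when $X_\theta$ has jumps.

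\subsection{Main Result}

\begin{theorem}\label{thm:rates}
Let Assumption~\ref{ass:reg} hold and let $\omega\ge4\Lambda^2$. With constants that depend only on $\Lambda$, $d$ and $\gamma$:
\begin{itemize}
\item[(i)] a black-box simulator satisfying Assumption~\ref{ass:bb} has $\Cost\asymp\omega+\omega^2\sigma_*^2$;
\item[(ii)] a seeded simulator satisfying Assumption~\ref{ass:seed} has $\Cost\asymp\omega^{2-\gamma}$.
\end{itemize}
Both rates are attained, from any starting point, by Algorithm~\ref{alg} with $\varepsilon=1/2$ and the proposal $q(\theta,\theta')\propto\exp(-\sqrt\omega\,\|\theta'-\theta\|)$ on $\mathbb R^d$.
\end{theorem}

The optimal sampler does not need to know $\hat\theta$, $\sigma_*$, $\Lambda$ or $\gamma$.

\subsection{Ramifications}

Take $\omega\asymp n$ with $\Lambda$ fixed. If the data are independent draws from some $P_{\theta_0}$, then $\E\MD_n(\theta_0)\le1/n$, and \eqref{eq:selfbound} gives $\sigma_*^2=O_p(1/n)$. Under misspecification, $\mu_{\hat\theta}-\mu_n$ generally does not vanish. We call the misspecification non-degenerate if $\sigma_*$ stays away from zero. Theorem~\ref{thm:rates} then gives the following orders.

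\begin{center}
\begin{tabular}{llc}
\hline
Access & Regime & Cost per effective draw\\
\hline
Black box & well specified & $n$\\
Black box & non-degenerate misspecification & $n^2$\\
Common seeds & jumps ($\gamma=1/2$) & $n^{3/2}$\\
Common seeds & smooth ($\gamma=1$) & $n$\\
\hline
\end{tabular}
\end{center}

The lower bound in the last row allows pathwise derivatives of every order. It therefore applies to the zig-zag sampler that \citet{frazier} use for kernel scores, whatever the number of simulations per event. That sampler needs at least order $n$ simulations per effective draw, and Algorithm~\ref{alg} attains this order with neither gradients nor gradient bounds. The first two rows show that misspecification has a computational price that no black-box method avoids.

For a concrete case, take $\mathcal Y=\{1,2,3\}$, $k(u,v)=1\{u=v\}$ and $P_\theta=(\theta,1/3,2/3-\theta)$, with a uniform prior on $[1/6,1/2]$. Let the observed frequencies be $(1/3-\Delta,1/3+2\Delta,1/3-\Delta)$. Then $\MD_n(\theta)=2(\theta-1/3)^2+6\Delta^2$ and $\sigma_*^2=8\Delta^2$, so the black-box cost is of order $n+n^2\Delta^2$. Now fix $\Delta>0$ and simulate by inversion with a common uniform seed. Near $\hat\theta$, the outputs at $\theta$ and $\theta'$ differ with probability $2|\theta-\theta'|$, in which case $X$ jumps by about $6\Delta$. Hence $\gamma=1/2$, and the cost falls to order $n^{3/2}$.

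\section{Discussion}

For losses with bounded U-statistic estimators, exact sampling needs neither a differentiable simulator nor model-specific bounds. For regular kernel score posteriors, exact sampling has the same order of cost per effective draw as the best possible method for computing posterior expectations.

The results have limits. Unbounded losses, such as the energy score on an unbounded space, are not covered. We count simulations, and for estimators of high degree the arithmetic in $U$ can be prohibitive. The lower bounds let $\delta\to0$ for fixed $\omega$ and assume random seeds, so they do not exclude savings from emulators at a fixed tolerance or from quasi-Monte Carlo. We make no claim of optimality in $\varepsilon$ or $d$. The constants in Algorithm~\ref{alg} were chosen to simplify the proof, and we have not studied its numerical performance.

{\small
\begin{thebibliography}{99}
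\bibitem[Andrieu et al.(2018)]{andrieu} Andrieu, C., Doucet, A., Y{\i}ld{\i}r{\i}m, S. and Chopin, N. (2018). On the utility of Metropolis--Hastings with asymmetric acceptance ratio. arXiv:1803.09527.
\bibitem[Beskos et al.(2006)]{beskos} Beskos, A., Papaspiliopoulos, O., Roberts, G. O. and Fearnhead, P. (2006). Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. \emph{JRSS B} 68, 333--382.
\bibitem[Bissiri et al.(2016)]{bissiri} Bissiri, P. G., Holmes, C. C. and Walker, S. G. (2016). A general framework for updating belief distributions. \emph{JRSS B} 78, 1103--1130.
\bibitem[Ceperley and Dewing(1999)]{ceperley} Ceperley, D. M. and Dewing, M. (1999). The penalty method for random walks with uncertain energies. \emph{J. Chem. Phys.} 110, 9812--9820.
\bibitem[Chen et al.(2026)]{chen} Chen, F., Chewi, S., Daskalakis, C. and Rakhlin, A. (2026). High-accuracy log-concave sampling with stochastic queries. arXiv:2602.14342.
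\bibitem[Ch\'erief-Abdellatif and Alquier(2020)]{cherief} Ch\'erief-Abdellatif, B.-E. and Alquier, P. (2020). MMD-Bayes: robust Bayesian estimation via maximum mean discrepancy. \emph{Symposium on Advances in Approximate Bayesian Inference}.
\bibitem[Chopin et al.(2024)]{chopin} Chopin, N., Crucinio, F. R. and Singh, S. S. (2024). Towards a turnkey approach to unbiased Monte Carlo estimation of smooth functions of expectations. arXiv:2403.20313.
\bibitem[Frazier et al.(2024)]{frazier} Frazier, D. T., Knoblauch, J., Jewson, J. and Drovandi, C. (2024). Exact sampling of Gibbs measures with estimated losses. arXiv:2404.15649.
\bibitem[Hoeffding(1948)]{hoeffding} Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.
\bibitem[Holtz et al.(2011)]{holtz} Holtz, O., Nazarov, F. and Peres, Y. (2011). New coins from old, smoothly. \emph{Constr. Approx.} 33, 331--363.
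\bibitem[Huber(2016)]{huber} Huber, M. (2016). Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25, 577--591.
\bibitem[Jacob and Thiery(2015)]{jacob} Jacob, P. E. and Thiery, A. H. (2015). On nonnegative unbiased estimators. \emph{Ann. Statist.} 43, 769--784.
\bibitem[Lu et al.(2026)]{lu} Lu, Y., Lee, J. E. and Nicholls, G. K. (2026). Bessel-debiased pseudo-marginal MCMC for generalised Bayesian inference. arXiv:2608.16573.
\bibitem[Lyne et al.(2015)]{lyne} Lyne, A.-M., Girolami, M., Atchad\'e, Y., Strathmann, H. and Simpson, D. (2015). On Russian roulette estimates for Bayesian inference with doubly-intractable likelihoods. \emph{Statist. Sci.} 30, 443--467.
\bibitem[Murray et al.(2006)]{murray} Murray, I., Ghahramani, Z. and MacKay, D. J. C. (2006). MCMC for doubly-intractable distributions. \emph{UAI}.
\bibitem[Nacu and Peres(2005)]{nacu} Nacu, \c{S}. and Peres, Y. (2005). Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} 15, 93--115.
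\bibitem[Pacchiardi et al.(2024)]{pacchiardi} Pacchiardi, L., Khoo, S. and Dutta, R. (2024). Generalized Bayesian likelihood-free inference. \emph{Electron. J. Stat.} 18.
\bibitem[Quiroz et al.(2021)]{quiroz} Quiroz, M., Tran, M.-N., Villani, M., Kohn, R. and Dang, K.-D. (2021). The block-Poisson estimator for optimally tuned exact subsampling MCMC. \emph{J. Comput. Graph. Statist.} 30, 877--888.
\bibitem[Rasmussen(1994)]{rasmussen} Rasmussen, L. E. (1994). Approximating the permanent: a simple approach. \emph{Random Structures Algorithms} 5, 349--361.
\bibitem[Siepmann and Frenkel(1992)]{siepmann} Siepmann, J. I. and Frenkel, D. (1992). Configurational bias Monte Carlo: a new sampling scheme for flexible chains. \emph{Mol. Phys.} 75, 59--70.
\bibitem[Yuan and Wang(2024)]{yuan} Yuan, W. and Wang, G. (2024). Markov chain Monte Carlo without evaluating the target: an auxiliary variable approach. arXiv:2406.05242.
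\bibitem[Zhang and De Sa(2019)]{zhang19} Zhang, R. and De Sa, C. (2019). Poisson-minibatching for Gibbs sampling with convergence rate guarantees. \emph{NeurIPS}.
\bibitem[Zhang et al.(2020)]{zhang20} Zhang, R., Cooper, A. F. and De Sa, C. (2020). Asymptotically optimal exact minibatch Metropolis--Hastings. \emph{NeurIPS}.
\end{thebibliography}
}

\newpage
\appendix
\begin{center}\Large\bfseries Supplement\end{center}

\section{Proofs of Main Results}

\subsection{Lemmas}

Fix $(\theta,\theta')$ and write $\sigma=\sigma(\theta,\theta')$. The parts of $D$ and of its influence function that come from small degrees are
\[
D_s=\sum_{r\le r_*}w_rP^rh,\qquad\varphi_s(\xi)=\sum_{r\le r_*}rw_rP^{r-1}h(\xi,\cdot),\qquad\sigma_s^2=\Var_P(\varphi_s).
\]
For functions of a pool, $\|\cdot\|$, $\sd$ and conditional expectations refer to $P^m$. Let $f=\sum_{S\subseteq\{1,\dots,m\}}f_S$ be the orthogonal Hoeffding decomposition, and define the seminorms
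\[
|f|_1^2=\sum_{|S|=1}\|f_S\|^2,\qquad|f|_2^2=\sum_{|S|\ge2}|S|\,\|f_S\|^2 .
\]
Then $\sd(f)\le|f|_1+|f|_2$. Put $f^\dagger=\sum_{S\ni1,\,|S|\ge2}f_S$. If $f$ is symmetric,
\begin{equation}\label{eq:sym}
|f|_1^2=m\Var\{\E(f\mid x_1)\},\qquad|f|_2^2=m\|f^\dagger\|^2 .
\end{equation}
In particular, $P^mU=D_s$ and $|U|_1=\sigma_s/\sqrt m$.

\begin{lemma}\label{lem:U}
Let $e$ be a symmetric kernel of degree $r$ with $|e|\le B$. Then $\sd\{rP^{r-1}e(x_1,\cdot)\}\le B\sqrt r$. If $f$ is its U-statistic on $m\ge2r$ points, then $\sd(f)\le B\sqrt{r/m}$ and $|f|_2\le\sqrt2Br/m$.
\end{lemma}

\begin{proof}
Let $v_j=\sum_{|S|=j}\|e_S\|^2$, so that $\sum_{j\ge1}v_j\le B^2$. The first standard deviation equals $\sqrt{rv_1}$. As in \citet{hoeffding}, a fraction $\binom rj/\binom mj$ of the $r$-sets contain a given $j$-set, and therefore
\[
\sum_{|S|=j}\|f_S\|^2=v_j\binom rj\Big/\binom mj\le v_j(r/m)^j .
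\]
The other two bounds follow, since $j(r/m)^j\le2(r/m)^2$ when $j\ge2$ and $r/m\le1/2$.
\end{proof}

\begin{lemma}[Pilot]\label{lem:pilot}
Let $\sigma_0^2=2\rho^2B^2/m_0$. Then
\[
\E|b-D_s|\le B\sqrt{\rho/m_0},\qquad\E(\sigma_s/\hat\sigma)\le2,\qquad\E\hat\sigma^2\le4\sigma^2+7\sigma_0^2 .
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:U} and $\sum_rw_r\sqrt r\le\sqrt\rho$.

Given $x^0$, let $s_1$ and $s_2$ be the standard deviations of $\hat\varphi$ and of $\hat\varphi-\varphi_s$ under $P$, so that $|\sigma_s-s_1|\le s_2$. Consider $U$ on the pool $(\xi,x^0)$ of size $m_0+1$. The terms that involve $\xi$ sum to $\hat\varphi(\xi)/(m_0+1)$. Hence $(m_0+1)U^\dagger=(\hat\varphi-\varphi_s)(\xi)-P(\hat\varphi-\varphi_s)$. By \eqref{eq:sym} and Lemma~\ref{lem:U},
\[
\E s_2^2=(m_0+1)|U|_2^2\le2\rho^2B^2/(m_0+1)\le\sigma_0^2 .
\]

Write $\hat\sigma^2=\sigma_0^2+Y$ with $Y=\sum_{i\le m_0}Y_i$. Given $x^0$, the $Y_i$ are independent and $Y$ has mean $s_1^2$. Also $Y_i\in[0,\sigma_0^2]$, because $|\hat\varphi|\le\rho B$. Conditionally on $x^0$, and with $0/0=0$,
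\[
\E(Y_i)\,\E\frac1{\sigma_0^2+Y}\le\E\frac{Y_i}{\sigma_0^2+Y-Y_i}\le\E\frac{Y_i}Y .
\]
Summing over $i$ gives $\E(s_1^2/\hat\sigma^2)\le1$. Thus $\E(\sigma_s/\hat\sigma)\le\E(s_1/\hat\sigma)+\E s_2/\sigma_0\le2$.

Finally, Lemma~\ref{lem:U} gives $|\sigma-\sigma_s|\le B\sum_{r>r_*}w_r\sqrt r\le\rho B/\sqrt{r_*+1}\le\sigma_0$. Therefore $\E\hat\sigma^2=\sigma_0^2+\E s_1^2\le3\sigma_0^2+2\sigma_s^2\le4\sigma^2+7\sigma_0^2$.
\end{proof}

In the next three lemmas we condition on the pilot, so $m$ and $b$ are fixed. Put $\bar a_\pm=1\pm\zeta(D_s-b)$. We have $\lambda\ge2$, $\zeta B\le1/24$ and $|\bar a_\pm-1|\le1/12$.

Let $\mathsf M$ be the law under which $K\sim\Poi(\lambda)$ and, independently, the stream is i.i.d.\ from $P$. For either sign, with pools computed along the path $J_{1:K}$, define
\begin{align*}
S_\pm(J_{1:K}\mid K,z)&=\prod_{t\le K}\frac{w(J_t)\,a_\pm(x^t_{J_t})}{A_\pm(x^t)},\qquad W_\pm=\prod_{t\le K}A_\pm(x^t),\\
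Q_\pm&=e^{\lambda(1-\bar a_\pm)}\,W_\pm\cdot(\mathsf M\otimes S_\pm).
\end{align*}
Step 4 samples from $S_-$. Define also a Markov kernel on pools, which overwrites a random set of slots with a tilted group:
\[
T_\pm f(x)=\bar a_\pm^{-1}\sum_Jw(J)\int f(y,x_{J^c})\,a_\pm(y)\,P^{|J|}(\dt y).
\]
Here $(y,x_{J^c})$ is the pool $x$ with $y$ in the slots $J$. We omit the sign in statements that hold for both.

\begin{lemma}[The planted law]\label{lem:plant}
The measure $Q$ is a probability law, and Step 2 samples from $Q_+$. Under $Q$, we have $K\sim\Poi(\lambda\bar a)$. Given $K$, the reversed sequence $x^{K+1},x^K,\dots,x^1$ is a Markov chain with kernel $T$ and initial law $P^m$.
\end{lemma}

\begin{proof}
The factors $A(x^t)$ cancel, so $Q=e^{\lambda(1-\bar a)}\,\mathsf M(K,\dt z)\prod_tw(J_t)a(x^t_{J_t})$. For a fixed path, the groups occupy fixed disjoint stream positions. Integrating over them and summing over paths gives a factor $\bar a^K$, so $K\sim\Poi(\lambda\bar a)$.

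The same product form shows that, given $K$, the pairs $(J_t,x^t_{J_t})$ are i.i.d.\ with law $w(J)a(y)P^{|J|}(\dt y)/\bar a$. Given these pairs, all other stream entries are i.i.d.\ from $P$. By Poisson thinning, this is what Step 2 generates.

The pool $x^{K+1}$ contains no entry of any removed group. It therefore has law $P^m$ and is independent of the pairs. Lastly, $x^t$ is $x^{t+1}$ with the $t$th group written into the slots $J_t$.
\end{proof}

The next lemma is the key estimate. It shows that planting of order $\lambda$ groups does not destroy the low variance of $U$.

\begin{lemma}\label{lem:T}
Let $\eta=\sigma_s/\sqrt m+3B/\lambda$. Then $\sd(T^iU)\le\eta(1+i/\lambda)$ for all $i\ge0$.
\end{lemma}

\begin{proof}
The kernel $T$ commutes with permutations of the slots. It maps a function of $x_I$ to a function of $x_I$, and does not increase the supremum norm. Hence $T^i$ maps a U-statistic of degree $r$ with kernel bounded by $B$ to another such U-statistic. By Lemma~\ref{lem:U},
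\begin{equation}\label{eq:high}
|T^iU|_2\le\sum_{r\le r_*}w_r\sqrt2Br/m\le\sqrt2B/\lambda\qquad(i\ge0).
\end{equation}

It remains to control $|T^iU|_1$. Let $f$ be bounded and symmetric. The terms of $Tf$ with $1\in J$ do not depend on $x_1$, so
\[
\E(Tf\mid x_1)=\text{const}+\E(fH\mid x_1),\qquad H=\bar a^{-1}\sum_{J\not\ni1}w(J)a(x_J).
\]
The function $H$ does not depend on $x_1$, and $0\le\E H\le1$. Let $H^\circ=H-\E H$. In $\E(fH^\circ\mid x_1)$, the components $f_S$ with $1\notin S$ contribute a constant, and $f_{\{1\}}$ contributes zero. Thus
\[
\E(Tf\mid x_1)=\text{const}+(\E H)\,\E(f\mid x_1)+\E(f^\dagger H^\circ\mid x_1).
\]
By the conditional Cauchy--Schwarz inequality, the last term has norm at most $\sd(H)\|f^\dagger\|$. With \eqref{eq:sym}, this gives
\begin{equation}\label{eq:low}
|Tf|_1\le|f|_1+\sd(H)\,|f|_2 .
\end{equation}

Up to an additive constant, $H=\pm(\zeta/\bar a)\{U-\sum_{J\ni1}w(J)h(x_J)\}$. The subtracted sum is bounded by $B\rho/m=B/\lambda$. Using \eqref{eq:high} with $i=0$, we obtain $\sd(H)\le\zeta\eta/\bar a$. By \eqref{eq:high} and \eqref{eq:low}, each application of $T$ therefore increases $|T^iU|_1$ by at most $\sqrt2\,\zeta B\eta/(\bar a\lambda)\le\eta/\lambda$. Hence
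\[
\sd(T^iU)\le\sigma_s/\sqrt m+i\eta/\lambda+\sqrt2B/\lambda\le\eta(1+i/\lambda).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:KL}
For either sign, $\KL(Q\,\|\,\mathsf M\otimes S)\le\omega^2(D_s-b)^2/(4\lambda)+\omega^2\eta^2/2$.
\end{lemma}

\begin{proof}
Let $g=A/\bar a-1=\pm(\zeta/\bar a)(U-D_s)$. Since $\E_QK=\lambda\bar a$,
\[
\KL(Q\,\|\,\mathsf M\otimes S)=\lambda(1-\bar a+\bar a\log\bar a)+\E_Q\sum_{t\le K}\log\{1+g(x^t)\}\le\lambda(\bar a-1)^2+\E_Q\sum_{t\le K}g(x^t).
\]
The first term on the right equals $\omega^2(D_s-b)^2/(4\lambda)$. By Lemma~\ref{lem:plant}, the second equals $\E_Q\sum_{j=1}^KP^mT^jg$.

The definition of $T$ gives $P^mTf=P^mf+P^m(gf)$ for bounded $f$. As $P^mg=0$, telescoping and Lemma~\ref{lem:T} yield
\[
P^mT^jg=\sum_{i<j}P^m(g\,T^ig)\le\frac{\zeta^2\eta^2}{\bar a^2}\sum_{i<j}\Big(1+\frac i\lambda\Big).
\]
For $K\sim\Poi(\lambda\bar a)$,
\begin{align*}
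\E\sum_{j=1}^K\sum_{i<j}\Big(1+\frac i\lambda\Big)&=\E\Big\{\frac{K(K+1)}2+\frac{(K+1)K(K-1)}{6\lambda}\Big\}\\
&=\lambda^2\bar a^2\Big(\frac12+\frac1{\lambda\bar a}+\frac{\bar a}6+\frac1{2\lambda}\Big)\le2\lambda^2\bar a^2 .
\end{align*}
The second term is therefore at most $2\zeta^2\lambda^2\eta^2=\omega^2\eta^2/2$.
\end{proof}

\subsection{Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\mbox{}

\noindent\textbf{Step 1: Reversibility.}
Condition on the pilot. On the variables $(K,z,J_{1:K},\tilde J_{1:K})$, define
\[
\Gamma_0=\mathsf M\otimes S_+\otimes S_-,\qquad\Gamma_\pm=e^{\lambda(1-\bar a_\pm)}\,W_\pm\,\Gamma_0,
\]
where $S_+$ and $W_+$ refer to $J_{1:K}$, and $S_-$ and $W_-$ refer to $\tilde J_{1:K}$. By Lemma~\ref{lem:plant}, Steps 2--4 sample from $\Gamma_+$. Since $\lambda(\bar a_+-\bar a_-)=\omega(D_s-b)$,
\[
\tau e^{-\omega b}\,\frac{W_-}{W_+}=\tau_s\,\frac{\dt\Gamma_-}{\dt\Gamma_+},\qquad\tau_s=\tau e^{-\omega D_s}.
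\]
The independent veto is passed with probability $v_+$, where
\[
v_\pm=\exp\Big[-\omega\sum_{r>r_*}w_rP^r\max\{\pm h,0\}\Big].
\]
Averaging over the pilot, we obtain
\begin{equation}\label{eq:alpha}
\alpha(\theta,\theta')=v_+\,\E\int\min\{\dt\Gamma_+,\ \tau_s\,\dt\Gamma_-\}.
\end{equation}

Now swap $\theta$ with $\theta'$, and swap the two coordinates of every draw. This changes the signs of $h$, $b$ and $\hat\varphi$ and leaves $m$ unchanged. It therefore interchanges $a_+$ and $a_-$, and hence the roles of the two paths. Thus
\[
\alpha(\theta',\theta)=v_-\,\E\int\min\{\dt\Gamma_-,\ \tau_s^{-1}\dt\Gamma_+\}.
\]
As $\tau_sv_+/v_-=\tau e^{-\omega D}$, this proves (i). The upper bound in (ii) follows from (i) and $\alpha\le1$.

\medskip\noindent\textbf{Step 2: Acceptance.}
We have $\KL(\Gamma_\pm\|\Gamma_0)=\KL(Q_\pm\|\mathsf M\otimes S_\pm)$. Pinsker's inequality, the triangle inequality and Lemma~\ref{lem:KL} give
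\[
\TV(\Gamma_+,\Gamma_-)\le\frac{\omega|D_s-b|}{\sqrt\lambda}+\frac{\omega\sigma_s}{\sqrt m}+\frac{3\rho\omega B}m .
\]
Use $m\ge m_0$, $\sqrt m\ge4\omega\hat\sigma/\varepsilon$ and Lemma~\ref{lem:pilot}. The mean of the right-hand side is then at most $\varepsilon/2+4\rho\omega B/m_0$.

Markov's inequality gives $\sum_{r>r_*}w_r\le2\rho/m_0$, so $v_\pm\ge1-2\rho\omega B/m_0$. From \eqref{eq:alpha},
\[
\alpha(\theta,\theta')\ge\min\{v_+,\ \tau e^{-\omega D}v_-\}\,\{1-\E\TV(\Gamma_+,\Gamma_-)\}\ge\Big(1-\frac\varepsilon2-\frac{6\rho\omega B}{m_0}\Big)\alpha^\star(\theta,\theta').
\]
Since $m_0\ge12\rho\omega B/\varepsilon$, this proves (ii).

\medskip\noindent\textbf{Step 3: Cost.}
The pilot uses $3m_0$ draws, and the veto uses at most $\rho\omega B$ on average. Given the pilot, the candidates use at most $2\lambda\rho=2m$ draws on average. The first path reads $m$ unplanted entries. The second reads at most $\sum_t|\tilde J_t|$ further entries. As $a_-/A_-\le13/11$, this sum has mean at most $(13/11)\lambda\bar a_+\rho\le2m$.

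Lemma~\ref{lem:pilot} and $\rho\omega B/\varepsilon\le m_0/12$ give $\E m\le4m_0+64\omega^2\sigma^2/\varepsilon^2$. The expected total is therefore at most $24m_0+320\omega^2\sigma^2/\varepsilon^2$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
The proof of Theorem~\ref{thm:main} holds for any $\tau>0$, provided the reverse move uses $1/\tau$. Apply it to the pair $(\theta_0,\theta)$ with $\tau=\pi(\theta)/\{Mq(\theta)\}$ and $\varepsilon=1/4$. The ideal acceptance probability of the rejection sampler is $R=\tau e^{-\omega D}\le1$. The reverse move thus has $\alpha^\star=1$ and is rejected with some probability $p\le1/4$. By part (i),
\[
\frac R2=\frac{\alpha(\theta_0,\theta)}{2(1-p)}=\alpha(\theta_0,\theta)\sum_{j\ge0}2^{-j-1}(2p)^j .
\]
A coin with probability $2p$ can be generated from a uniformly bounded expected number of coins with probability $p\le1/4$ \citep{nacu,huber}. Draw $j$ with probability $2^{-j-1}$, and accept if one forward move and $j$ such coins all succeed. Wald's identity gives the cost.
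\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Both parts adapt ideas from the polynomial representations of Bernoulli factories \citep{nacu,holtz}.

\medskip\noindent\textbf{Part (i).}
For a set $I$ of sample points, let $\hat\mu_I$ be the mean of $\Phi$ over $I$. For $N=2,4,8,\dots$, define a kernel on $N$ points by
\[
t_N=2\Psi(\hat\mu_{\{1,\dots,N\}})-\operatorname{avg}_{|I|=N/2}\Psi(\hat\mu_I).
\]
The function $\Psi$ is bounded and continuous on the closed convex hull, so $P^Nt_N\to\MD(P)$ by the law of large numbers.

Given $2N$ points, let $\psi_j$ be the average of $\Psi(\hat\mu_I)$ over subsets of size $j$. The symmetric kernel $e_{2N}=2\psi_{2N}-3\psi_N+\psi_{N/2}$ has mean $P^{2N}t_{2N}-P^Nt_N$. Hence $\MD(P)=P^2t_2+\sum_NP^{2N}e_{2N}$.

Fix the $2N$ points. Let $\hat\mu$ be their mean, and $\Sigma$ their sample covariance operator with divisor $2N-1$. For a uniform subset $I$ of size $j$, the vector $\hat\mu_I$ has mean $\hat\mu$ and covariance $\{1/j-1/(2N)\}\Sigma$.

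A uniform half of $2j$ points is obtained by pairing them at random and choosing one point from each pair. Given the pairing, the change in the mean is a Rademacher sum of $j$ vectors of norm at most $1/j$, whose fourth moment is at most $3/j^2$. Halving once or twice gives $\E\|\hat\mu_I-\hat\mu\|^4=O(N^{-2})$ for $j\in\{N,N/2\}$. By Taylor's theorem, uniformly in the points,
\[
\psi_j=\Psi(\hat\mu)+\frac12\Big(\frac1j-\frac1{2N}\Big)\operatorname{tr}\{\Psi''(\hat\mu)\Sigma\}+O(N^{-1-\kappa/2}),\qquad j\in\{2N,N,N/2\}.
\]
The first two terms cancel in $e_{2N}$. Thus $2N\|e_{2N}\|_\infty=O(N^{-\kappa/2})$, which is summable over powers of two.

\medskip\noindent\textbf{Part (ii).}
Let $p_0$ and $p_1$ be the probabilities of leaving the two states. Invariance gives $\omega\{\MD(P)-\MD(P_0)\}=\log p_1-\log p_0$. It suffices to show that $-\log\{1-s(P)\}$ is estimable, where $s(P)\le1-c$ is the probability of staying in a given state. We treat calls at $\theta=0$ as internal randomness, and let $N$ count the others.

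Let $n_j=2^jn_0$ for an integer $n_0$ to be chosen, and let $n_{-1}=-1$. Write $s=\sum_{j\ge0}s_j$, where $s_j(P)$ is the probability of staying with $n_{j-1}<N\le n_j$. Then $s_j(P)=P^{n_j}g_j$ for a kernel $g_j$ with values in $[0,1]$.

Let $M_j=\lceil n_j^2/c\rceil$, and let $\bar g_j$ be the average of $g_j$ over ordered tuples of distinct indices among $M_j$ points. Then $s_j(P)=P^{M_j}\bar g_j$. Let $\hat P$ be the empirical law of the $M_j$ points. A sample of $n_j$ indices with replacement has no repeat with probability at least $1-c/2$. Since $g_j\ge0$, it follows that $s_j(\hat P)\ge(1-c/2)\bar g_j$. The hypotheses apply to $\hat P$, so
\[
\|\bar g_0\|_\infty\le\frac{1-c}{1-c/2}<1,\qquad\|\bar g_j\|_\infty\le2\,n_{j-1}^{-2-\kappa}\sup_P\E N^{2+\kappa}\quad(j\ge1).
\]
For large $n_0$, we have $S=\sum_j\|\bar g_j\|_\infty<1$ and $S'=\sum_jM_j\|\bar g_j\|_\infty<\infty$.

Expanding $s^i$ gives a sum of integrals of tensor products of the $\bar g_j$. The supremum norms of these products, weighted by their degrees, sum to at most $iS'S^{i-1}$. Hence $-\log(1-s)=\sum_{i\ge1}s^i/i$ has a representation with weighted norm at most $S'/(1-S)$. Symmetrising the kernels and collecting equal degrees completes the proof.
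\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Le Cam's two-point method. Multiply each output law by $1+t\psi$, where $\psi$ is uniformly bounded, centred and has variance at most one. For small $t$, this defines a neighbour, with loss $\MD_n^t$ and Gibbs measure $\Pi_t$. The divergence of the original output law from the tilted one is $-\E\log(1+t\psi)\le t^2$.

The $r$th term of $\MD_n^t(\theta)$ has derivative at most $rw_rB\|\psi\|_\infty$ in absolute value. We may therefore differentiate under the sum and under the integral over $\theta$, which gives
\[
\dot\Pi:=\frac{\dt}{\dt t}\Pi_tf\Big|_{t=0}=-\omega\int F(\theta)\,\E\{\varphi_\theta(u)\psi\}\,\Pi(\dt\theta),
\]
where $u$ is the output at $\theta$.

Suppose that $\dot\Pi>0$ and take $t=3\delta/\dot\Pi$. For small $\delta$, we have $\Pi_tf-\Pi f>2\delta$. The event that a valid procedure's estimate is within $\delta$ of $\Pi f$ then has probability at least $3/4$ under the original simulator, and at most $1/4$ under the neighbour. By data processing, the divergence between the two laws of the transcript is at least $\frac12\log3>\frac12$. By the chain rule, it is at most $t^2$ times the expected number of calls under the original simulator. Hence $\delta^2N_f(\delta)\ge\dot\Pi^2/18$ for all small $\delta$.

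For a black box, take $\psi=-F(\theta)\varphi_\theta(u)/\{F(\theta)^2\sigma^2(\theta)+\iota\}^{1/2}$ with $\iota>0$. As $\iota\to0$, $\dot\Pi$ increases to $\omega\int|F|\sigma\,\dt\Pi$.

For a seeded simulator, let $Y=\int F(\theta)\varphi_\theta(G(\theta))\,\Pi(\dt\theta)$, which is bounded and centred. If $\Var(Y)>0$, take $\psi=-Y/\sd(Y)$. Then $\dot\Pi=\omega\sd(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Positive constants $c$ and $C$ depend only on $\Lambda$, $d$ and $\gamma$. Use the coordinate $x=\sqrt\omega(\theta-\hat\theta)$, in which $\mathcal B$ contains $\{\|x\|\le2\}$. By Assumption~\ref{ass:reg}, the density $p$ of $\Pi$ satisfies
\begin{equation}\label{eq:dens}
c\,e^{-\Lambda\|x\|^2}\le p(x)\le C\,e^{-\|x\|^2/\Lambda}
\end{equation}
on the rescaled parameter space. Passing to a neighbour moves $\mu_\theta$ by at most $1/\omega$, and $\MD_n$ by at most $4/\omega$. So \eqref{eq:dens} holds uniformly over neighbours.

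\medskip\noindent\textbf{Step 1: Order $\delta^{-2}$ iterations suffice.}
Fix a neighbour, and in this step let $\Pi$, $p$ and $F$ refer to it. Let $\mathcal K$ be the kernel of the sampler, and let $\mathcal E(g)=\langle g,(I-\mathcal K)g\rangle$ in $L^2(\Pi)$. By Theorem~\ref{thm:main},
\[
\mathcal E(g)\ge c\iint\min\{p(x),p(x')\}\,e^{-\|x-x'\|}\{g(x)-g(x')\}^2\,\dt x\,\dt x' .
\]
Restrict $x'$ to the unit ball, where $\min\{p(x),p(x')\}\ge c\,p(x)$. Let $\bar g$ be the Lebesgue average of $g$ over that ball. Jensen's inequality gives $\mathcal E(g)\ge c\int p(x)e^{-\|x\|}\{g(x)-\bar g\}^2\dt x$. For $|f|\le1$, the Cauchy--Schwarz inequality and \eqref{eq:dens} then yield
\[
\langle F,g\rangle^2=\langle F,g-\bar g\rangle^2\le C\,\mathcal E(g)\int p(x)e^{\|x\|}\dt x\le C\,\mathcal E(g).
\]

Take $g=\{(1+\iota)I-\mathcal K\}^{-1}F$, for which $\mathcal E(g)\le\langle F,g\rangle$, and let $\iota\downarrow0$. This shows that the spectral measure $\nu_F$ of $F$ satisfies $\int(1-s)^{-1}\nu_F(\dt s)\le C$. For $s\in[-1,1)$,
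\[
\sum_{|j|<N}(1-|j|/N)\,s^{|j|}\le\frac2{1-s}.
\]
An average of $f$ over $N$ stationary iterations therefore has variance at most $C/N$.

Since $\Theta$ is bounded and $p\le C$, we also have $\mathcal K(\theta,\cdot)\ge c_\omega\Pi$, where $c_\omega>0$ is common to all $\theta$ and all neighbours. A burn-in that does not depend on $\delta$ thus brings the chain within $1/8$ of $\Pi$ in total variation. By Chebyshev's inequality, $\lceil C/\delta^2\rceil$ further iterations give the required accuracy with probability at least $3/4$.

The expected cost of an iteration is a bounded function of the state, so its long-run average is its stationary mean. By Theorem~\ref{thm:main}(iii),
\begin{equation}\label{eq:upper}
\Cost\le C\,[\,\omega+\omega^2\,\E\{\sigma^2(\theta,\theta')1(\theta'\in\Theta)\}\,],
\end{equation}
where now $\theta\sim\Pi$ and $\theta'\sim q(\theta,\cdot)$ under the original simulator. By \eqref{eq:dens}, both $\|\theta-\hat\theta\|^2$ and $\|\theta'-\hat\theta\|^2$ have mean at most $C/\omega$.

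\medskip\noindent\textbf{Step 2: Black-box simulators.}
Let $d_H$ be the $L^2$ distance between the root densities of $P_\theta$ and $P_{\hat\theta}$ with respect to a dominating measure. Since $d_H^2\le\min\{\chi^2(P_{\hat\theta}\|P_\theta),2\}$, Assumption~\ref{ass:bb} gives $d_H\le C\|\theta-\hat\theta\|$ on all of $\Theta$.

Let $g_\theta=\langle\mu_\theta-\mu_n,\Phi(\cdot)\rangle$. Then $|g_\theta|\le2$ and $|g_\theta-g_{\hat\theta}|\le\|\mu_\theta-\mu_{\hat\theta}\|\le2d_H$. Writing $p_\theta$ for the density of $P_\theta$,
\[
\sigma(\theta)=2\min_{|t|\le2}\|(g_\theta-t)\sqrt{p_\theta}\|_2 .
\]
The triangle inequality gives
\begin{equation}\label{eq:lip}
|\sigma(\theta)-\sigma_*|\le12\,d_H\le C\|\theta-\hat\theta\|.
\end{equation}
Together with \eqref{eq:upper}, this proves the upper bound in (i).

For the lower bound, let $\theta\in\mathcal B$. Assumption~\ref{ass:reg} gives
\[
P_\theta g_\theta-P_{\hat\theta}g_\theta=\tfrac12\{\MD_n(\theta)-\MD_n(\hat\theta)+\|\mu_\theta-\mu_{\hat\theta}\|^2\}\ge\frac{\|\theta-\hat\theta\|^2}{2\Lambda}.
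\]
By the Cauchy--Schwarz inequality, the left-hand side is at most $\frac12\sigma(\theta)\,\chi^2(P_{\hat\theta}\|P_\theta)^{1/2}$. Hence $\sigma(\theta)\ge c\|\theta-\hat\theta\|$, and with \eqref{eq:lip} we get $\sigma(\theta)\ge c(\sigma_*+\|\theta-\hat\theta\|)$.

Take $f=1\{x_1>0\}$. By \eqref{eq:dens}, $|F|\ge c$ everywhere and $\Pi(1\le\|x\|\le2)\ge c$. Thus $\int|F|\sigma\,\dt\Pi\ge c(\sigma_*+\omega^{-1/2})$, and Theorem~\ref{thm:lower} completes the proof of (i).

\medskip\noindent\textbf{Step 3: Seeded simulators.}
As $|X_\theta|\le8$, Assumption~\ref{ass:seed} gives $\E(X_\theta-X_{\hat\theta})^2\le C\|\theta-\hat\theta\|^{2\gamma}$ on all of $\Theta$. Therefore
\[
\sigma^2(\theta,\theta')\le C\,(\|\theta-\hat\theta\|^{2\gamma}+\|\theta'-\hat\theta\|^{2\gamma}),
\]
and \eqref{eq:upper} gives $\Cost\le C\omega^{2-\gamma}$.

For the lower bound, choose $\iota\in(0,1/2)$ with $4\Lambda\iota^\gamma\le1$. In the coordinate $x$, let $\mathcal B_0$ and $\mathcal B_1$ be the balls of radius $\iota$ around the origin and around a unit vector. By \eqref{eq:dens}, $c_0=\min_i\Pi(\mathcal B_i)\ge c$. Set
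\[
f=c_0\Big\{\frac{1_{\mathcal B_1}}{\Pi(\mathcal B_1)}-\frac{1_{\mathcal B_0}}{\Pi(\mathcal B_0)}\Big\},
\]
so that $|f|\le1$ and $F=f$.

By Assumption~\ref{ass:seed}, the $\Pi$-average of $X_\theta$ over either ball is within $\Lambda^{1/2}\iota^\gamma\omega^{-\gamma/2}$, in $L^2$, of its value at the centre. The values at the two centres are at least $\Lambda^{-1/2}\omega^{-\gamma/2}$ apart. Since each $X_\theta$ is centred,
\[
\sd\Big\{\int F(\theta)X_\theta\,\Pi(\dt\theta)\Big\}\ge\tfrac12\,c_0\,\Lambda^{-1/2}\omega^{-\gamma/2}.
\]
Theorem~\ref{thm:lower} now gives $\Cost\ge c\,\omega^{2-\gamma}$, which proves (ii).
\end{proof}

\end{document}
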